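\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}

\title{A Short Proof that Network-flow Polyhedra\\ Satisfy the Hirsch Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Borgwardt, De Loera and Finhold that
network-flow polytopes satisfy the Hirsch conjecture. The main step shows, by a single cut
argument, that an uncapacitated network with $n$ nodes has a flow polyhedron of diameter at most
$n-1$. The proof also covers unbounded network-flow polyhedra, a case those authors left open.
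\end{abstract}

\section{Introduction}

The vertices and bounded edges of a pointed polyhedron form a graph, and the \emph{diameter} of the
polyhedron is the diameter of this graph. Since the simplex method moves along the graph, upper
bounds on the diameter have been sought since the early days of linear programming. The
\emph{Hirsch conjecture} \cite{Dantzig} proposed the bound $f-d$, where $d$ is the dimension and
$f$ the number of facets. Klee and Walkup \cite{KW} refuted it for unbounded polyhedra and Santos
\cite{Santos} for polytopes. It does hold for $0/1$-polytopes \cite{Naddef}, dual transportation
polyhedra \cite{Balinski}, and other families surveyed in \cite{KS}.

For network-flow polytopes, a polynomial bound follows from Orlin's network simplex algorithm
\cite{Orlin}. For $N_1{\times}N_2$-transportation polytopes, Brightwell, van den Heuvel and Stougie
\cite{BHS} obtained the linear bound $8(N_1+N_2-2)$, Hurkens improved the constant (see \cite{KS}),
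and the conjecture was verified for $N_1\le 3$ (see \cite{BDFM}). Borgwardt, De Loera and Finhold
\cite{BDF} then proved it for all network-flow polytopes, and asked what happens in the unbounded
case. We know of no other proof of their result. Here we give a simpler one, which does not need
boundedness.

\begin{theorem}\label{thm:hirsch}
A network-flow polyhedron of dimension $d$ with $f$ facets, bounded or not, has diameter at most
$f-d$. In every dimension, some network-flow polytope attains this bound. If the network has $n$
nodes and $m$ arcs, then the diameter is also at most $m+n-1$.
\end{theorem}

The second theorem of \cite{BDF} is a consequence. A supply node and a demand node of a
transportation problem form a \emph{critical pair} if every feasible solution ships a positive
amount between them.

\begin{corollary}\label{cor:tp}
Transportation polytopes and all their faces satisfy the Hirsch conjecture. An
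$N_1{\times}N_2$-transportation polytope with $\mu$ critical pairs has diameter at most
$N_1+N_2-1-\mu$.
\end{corollary}

We deduce both statements from the following one.

\begin{theorem}\label{thm:main}
The flow polyhedron of an uncapacitated network with $n$ nodes has diameter at most $n-1$.
\end{theorem}

The walk that proves Theorem~\ref{thm:main} is the walk of \cite{BDF}, extended from bipartite to
arbitrary networks. The order in which arcs are inserted is due to those authors, and so is one of
our invariants, which they call (SIN). What is new is the proof that no inserted arc is ever
deleted. In \cite{BDF}, the current tree is divided into ``well-connected components'', and a case
analysis of the ways these merge shows that each keeps a unique open node. We replace all of this
by Lemma~\ref{lem:cut}, which looks at one tree at a time. It says that the inserted arcs at risk
of deletion cannot be missing from the tree, because otherwise a set of nodes with positive net
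demand would receive no flow.

Section~\ref{sec:background} collects standard facts on flows and derives
Theorem~\ref{thm:hirsch} and Corollary~\ref{cor:tp} from Theorem~\ref{thm:main}.
Section~\ref{sec:algo} describes the walk, and Section~\ref{sec:correct} proves
Theorem~\ref{thm:main}. We use only textbook facts on linear programming and networks
\cite{AMO,Schrijver}.

\section{Background and Why Theorem~\ref{thm:main} Gives Theorem~\ref{thm:hirsch}}
\label{sec:background}

A \emph{network} is a directed graph $(V,E)$, possibly with loops and parallel arcs, together with
\emph{excesses} $b\in\R^V$ and \emph{capacities} $c\in(0,\infty]^E$. It is \emph{uncapacitated} if
all capacities are infinite. Its \emph{flow polyhedron} is
\[
P=\{x\in\R^E:\ \Phi x=b,\ 0\le x\le c\},
\]
where $(\Phi x)_v$ is the flow leaving $v$ minus the flow entering $v$. We always assume
$P\ne\emptyset$. Adding the equations over a set $W\subseteq V$ gives
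\begin{equation}\label{eq:cut}
b(W):=\sum_{v\in W}b_v=\sum_{a\text{ leaves }W}x_a-\sum_{a\text{ enters }W}x_a .
\end{equation}
The equation at any node follows from the other equations of its connected component. Hence $P$
does not change if we identify two nodes from different components and add their excesses, and we
may take the network to be connected.

Consider a connected uncapacitated network with $n$ nodes. The matrix $\Phi$ has rank $n-1$, and
its bases are the spanning trees, which we regard as sets of arcs. Each spanning tree $T$ supports
exactly one solution of $\Phi x=b$, the \emph{flow of $T$}. By \eqref{eq:cut}, its value on
$a\in T$ is $b(W)$, where $W$ is the component of $T-a$ containing the tail of $a$. We call $T$ a
\emph{feasible tree} if its flow is nonnegative. The flows of the feasible trees are the vertices
of $P$. If two feasible trees differ by the exchange of one arc, then their flows are equal or
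adjacent, since the points of $P$ supported on their union form a face of dimension at most one.

An arc $e$ outside a feasible tree $C$ closes a unique cycle with $C$. If this cycle is not
directed, we can send flow around it in the direction of $e$ until some oppositely directed arc $g$
has flow zero. Then $C+e-g$ is a feasible tree. This is a \emph{pivot} that \emph{inserts} $e$ and
\emph{deletes} $g$.

We call $b$ \emph{non-degenerate} if $b(W)\neq0$ whenever $\emptyset\ne W\subsetneq V$. The usual
perturbation argument reduces Theorem~\ref{thm:main} to this case.

\begin{lemma}\label{lem:perturb}
For a connected uncapacitated network with excess vector $b$, there is a non-degenerate excess
vector $b'$ such that every tree feasible for $b'$ is feasible for $b$, and every vertex of $P$ is
the flow (for $b$) of such a tree.
\end{lemma}

\begin{proof}
Put $b'=b+\Phi\varepsilon$ for a small generic positive vector $\varepsilon\in\R^E$. Since the
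network is connected, $b'$ is non-degenerate. Since $\varepsilon$ is small, $b(W)<0$ implies
$b'(W)<0$, so trees feasible for $b'$ are feasible for $b$.

A vertex $x$ is the only point of $P$ that minimizes the sum of the coordinates vanishing at $x$.
Minimize this sum for $b'$ instead. This linear program has the feasible point $x+\varepsilon$ and
is bounded below by $0$, so it has a feasible tree $T$ with nonnegative reduced costs. Reduced
costs do not depend on the excesses. Thus $T$ is optimal for $b$ too, and its flow is $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hirsch}, assuming Theorem~\ref{thm:main}]
First remove the capacities in the standard way \cite[Section~2.4]{AMO}. Replace each arc $a=(i,j)$
of finite capacity by a node $w$ of excess $-c_a$ and uncapacitated arcs $(i,w)$ and $(j,w)$, and
add $c_a$ to $b_j$. Giving these two arcs the flows $x_a$ and $c_a-x_a$ defines an affine
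isomorphism of the polyhedra. The resulting network has at most $m+n$ nodes, so the diameter of $P$
is at most $m+n-1$.

Among all uncapacitated networks whose polyhedron is affinely isomorphic to $P$, now choose one
with the fewest arcs, and make it connected as above. Say it has $n'$ nodes and $m'$ arcs. No
variable vanishes on the whole polyhedron, or we could delete its arc. Suppose that an inequality
$x_a\ge0$ follows from the other constraints. Then $a=(i,j)$ is not a loop, because the variable of
a loop occurs in no equation. Drop the inequality and eliminate $x_a$ using the equation at $i$.
This replaces the equations at $i$ and $j$ by their sum, so it yields the system of the network
with $a$ contracted, contrary to minimality.

Thus no inequality is redundant or an implicit equation. For such a system, the equations describe
the affine hull and the inequalities correspond bijectively to the facets
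\cite[Sections~8.2 and~8.4]{Schrijver}. Hence $d=m'-(n'-1)$ and $f=m'$, and
Theorem~\ref{thm:main} bounds the diameter by $n'-1=f-d$.

For tightness, take nodes $0,\dots,d$ with two parallel arcs from $i-1$ to $i$ for each $i\ge1$,
and send one unit from $0$ to $d$. The polytope is a $d$-cube, with $2d$ facets and diameter $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tp}]
A transportation polytope with supplies $u_i>0$ and demands $v_j>0$ is the flow polytope of an
uncapacitated complete bipartite network, and its faces arise by deleting arcs. So
Theorem~\ref{thm:hirsch} applies to all of them. The polytope contains the positive point
$x_{ij}=u_iv_j/\sum_k u_k$, so $d=N_1N_2-(N_1+N_2-1)$. Each facet is the zero set of the variable
of a non-critical pair, so $f\le N_1N_2-\mu$. Therefore $f-d\le N_1+N_2-1-\mu$.
\end{proof}

\section{The Algorithm Behind Theorem~\ref{thm:main}}\label{sec:algo}

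Fix a connected uncapacitated network with non-degenerate excesses, and two \emph{disjoint}
feasible trees $O$ and $F$. Disjointness can always be arranged by giving each tree its own
parallel copy of every common arc; this is the wedge construction of Klee and Walkup \cite{KW}. We
call the arcs of $O$ \emph{old} and those of $F$ \emph{new}. Our aim is to walk from $O$ to $F$ so
that
\begin{center}
\emph{every pivot inserts a new arc and deletes an old arc.}
\end{center}

Root $F$ at an arbitrary node $\rho$. The words parent and child always refer to this rooted tree.
Every node $v\neq\rho$ is joined to its parent by a new arc, the \emph{parent arc} of $v$. A new
arc is an \emph{up arc} if it is directed from child to parent, and a \emph{down arc} otherwise.
(These correspond to the $+$edges and $-$edges of \cite{BDF}.)

\begin{definition}
Let $C\subseteq O\cup F$ be a feasible tree. Working from the leaves of $F$ to the root, call a
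node $v$ \emph{clean} if no old arc of $C$ enters $v$ and every down arc of $F$ leaving $v$ has a
clean head. A down arc of $F$ is \emph{locked} if its head is clean.
\end{definition}

Both notions depend on $C$ only through its old arcs. A pivot that inserts a new arc adds no old
arc, so \emph{clean nodes stay clean and locked arcs stay locked}, whichever arc is deleted.

The algorithm maintains a current tree $C$ and a current node $r$.

\begin{algo}\label{algo:walk}
Start with $C=O$ and an arbitrary node $r$. While $C\ne F$, do the following.
\begin{enumerate}
\item As long as $C$ has an old or locked arc $(w,r)$ entering $r$, set $r:=w$.
\item Choose an arc $e\in F\setminus C$ with tail $r$, taking a down arc if possible.
\item Insert $e$ into $C$ by a pivot, and move $r$ to the head of the deleted arc.
\end{enumerate}
\end{algo}

\begin{example}
We use the instance from \cite{BHS} that is the running example of \cite{BDF}. Nodes $s_1,s_2$ have
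excess $3$, and nodes $t_1,t_2,t_3$ have excess $-2$. Write $ij$ for an arc from $s_i$ to $t_j$, in
bold if it is new. Let $O=\{11,12,22,23\}$, with flows $2,1,1,2$, and let
$F=\{\mathbf{12},\mathbf{13},\mathbf{21},\mathbf{22}\}$. For $\rho=t_1$ the down arcs are
$\mathbf{13}$ and $\mathbf{22}$. Starting from $r=s_1$, the algorithm runs as follows.
\[
\begin{array}{c|c|c|l|l}
r\text{ in Step 1}&\text{inserted}&\text{deleted}&\text{resulting tree}&\text{flows}\\ \hline
s_1     &\mathbf{13}&12&11,22,23,\mathbf{13}&2,2,1,1\\
t_2,s_2 &\mathbf{22}&22&11,23,\mathbf{13},\mathbf{22}&2,1,1,2\\
t_2,s_2 &\mathbf{21}&23&11,\mathbf{13},\mathbf{21},\mathbf{22}&1,2,1,2\\
t_3,s_1 &\mathbf{12}&11&\mathbf{12},\mathbf{13},\mathbf{21},\mathbf{22}&1,2,2,1
\end{array}
\]
The arc $\mathbf{22}$ is locked after the second pivot. It loses flow in the last pivot but is not
deleted.
\end{example}

\section{Correctness of the Algorithm}\label{sec:correct}

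\subsection{The Invariants and the Cut Argument}

An arc $a$ of a tree $C$ \emph{points away} from a node $r$ if $r$ lies in the component of $C-a$
containing the tail of $a$. Let $A(C,r)$ be the set of these arcs. It includes all arcs of $C$
with tail $r$. We will show that Algorithm~\ref{algo:walk} preserves three properties.
\begin{description}
\item[(UP)] Every up arc of $C$ has a clean tail.
\item[(AWAY)] Every arc in $A(C,r)$ is old or locked.
\item[(TAIL)] No old arc of $C$ enters the tail of a new arc of $C$.
\end{description}
Property (AWAY) is the counterpart of (SIN) in \cite{BDF}. Property (TAIL) serves only to exclude
directed cycles, and can be ignored for polytopes. Property (UP) is the hypothesis of the cut
argument.

\begin{lemma}\label{lem:cut}
Let $C\subseteq O\cup F$ be a feasible tree satisfying \textup{(UP)}. Then $C$ contains every
locked arc. Moreover, if $C\ne F$, then $\rho$ is not clean.
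\end{lemma}

\begin{proof}
We may assume $C\ne F$. Let $v$ be a clean node that is either $\rho$ or the head of a down arc.
Both claims follow if we show that $v$ has a parent arc and that this arc lies in $C$.

Let $W$ consist of $v$ and all nodes reached from $v$ by repeatedly passing to a clean child. No
old arc of $C$ has its head in $W$. Since $C$ has an old arc, $W\ne V$.

Consider a new arc with exactly one end in $W$, other than the parent arc of $v$. It joins a clean
parent in $W$ to a child that is not clean, so it is an up arc. Thus it enters $W$, and by (UP) it
is not in $C$. The parent arc of $v$, if there is one, also enters $W$.

So no arc of $F$ leaves $W$. Equation \eqref{eq:cut} for the flow of $F$ gives $b(W)\le0$, and
$b(W)<0$ by non-degeneracy. By \eqref{eq:cut} for the flow of $C$, some arc of $C$ enters $W$. The
only remaining candidate is the parent arc of $v$.
\end{proof}

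The next lemma records how $A(C,r)$ changes in Steps 1 and 3. Bookkeeping of this kind is familiar
from Cunningham's strongly feasible trees \cite{Cunningham}, and its bipartite form is used in
\cite{BDF}.

\begin{lemma}\label{lem:away}
Let $C$ be a feasible tree and $r$ a node.
\begin{enumerate}
\item[\textup{(i)}] If $a=(w,r)\in C$, then $A(C,w)=A(C,r)+a$.
\item[\textup{(ii)}] If a pivot inserts an arc $e$ with tail $r$ and deletes an arc $g$ with head
$r'$, then $g\in A(C,r)$, and $C'=C+e-g$ satisfies $A(C',r')=A(C,r)-g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $a$ is the only arc of $C$ that separates $w$ from $r$.

In (ii), the cycle returns from the head of $e$ to $r$ through $C$, traversing $g$ backwards. So
$C-g=C'-e$ consists of two trees $R\ni r$ and $R'\ni r'$, and both $e$ and $g$ are directed from
$R$ to $R'$. In $C$, paths from $r$ enter $R'$ at $r'$. In $C'$, paths from $r'$ enter $R$ at $r$.
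Therefore
\[
A(C,r)=A(R,r)\cup A(R',r')\cup\{g\},\qquad A(C',r')=A(R,r)\cup A(R',r').\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:step}
Suppose that an iteration of Algorithm~\ref{algo:walk} starts with a feasible tree
$C\subseteq O\cup F$, $C\neq F$, and a node $r$ satisfying \textup{(UP)}, \textup{(AWAY)} and
\textup{(TAIL)}. Then the iteration can be carried out, preserves the three properties, and deletes
an old arc.
\end{lemma}

\begin{proof}
\emph{Step 1} ends because it walks backwards along the arcs of a tree. It preserves (AWAY) by
Lemma~\ref{lem:away}(i). Afterwards no old arc of $C$ enters $r$. No locked arc enters $r$ either,
since all locked arcs lie in $C$ by Lemma~\ref{lem:cut}.

\emph{Step 2} is possible if some down arc leaving $r$ is missing from $C$. Otherwise all down arcs
leaving $r$ are locked, by (AWAY), and so $r$ is clean. By Lemma~\ref{lem:cut}, $r\neq\rho$. The
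parent arc of $r$ is not a down arc, since it would then be a locked arc entering $r$. Hence it is
an up arc with tail $r$, and by (AWAY) it is not in $C$. So $e$ exists in both cases, and if $e$ is
an up arc, then its tail is clean.

\emph{Step 3} requires that the cycle in $C+e$ is not directed. This cycle contains the new arc
$e$, and it contains an old arc because $F$ is a tree. If it were directed, some old arc on it
would be followed by a new one. But $C+e$ satisfies (TAIL), since no old arc of $C$ enters $r$.

Let $C'=C+e-g$ be the result of the pivot, and let $r'$ be the head of $g$. Then $C'$ inherits
(TAIL) from $C+e$. It satisfies (UP) by what we showed about $e$, as clean nodes stay clean. The
pair $(C',r')$ satisfies (AWAY) by Lemma~\ref{lem:away}(ii), as locked arcs stay locked.

Finally, $g\in A(C,r)$ by Lemma~\ref{lem:away}(ii), so $g$ is old or locked. By
Lemma~\ref{lem:cut} applied to $C'$, every locked arc lies in $C'$. Hence $g$ is old.
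\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the network is connected, since identifying nodes only lowers $n$. Let $x$ and
$y$ be vertices of $P$. Lemma~\ref{lem:perturb} gives a non-degenerate $b'$ and trees $O$ and $F$,
feasible for $b'$, whose flows for $b$ are $x$ and $y$. Double their common arcs to make them
disjoint, and run Algorithm~\ref{algo:walk} with the excesses $b'$. The three properties hold at
the start, because $O$ has no new arcs. By Lemma~\ref{lem:step}, each iteration replaces an old arc
by a new one, so we reach $F$ after $n-1$ pivots.

Now identify the doubled arcs again. We obtain spanning trees $O=C_0,C_1,\dots,C_{n-1}=F$ of the
original network, in which consecutive trees differ by at most one exchange. They are feasible for
$b'$, and hence for $b$. Their flows for $b$ form a sequence of vertices of $P$ from $x$ to $y$ in
which consecutive vertices are equal or adjacent.
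\end{proof}

\begin{remark}
If only $k$ arcs have finite capacity, the proof of Theorem~\ref{thm:hirsch} gives the bound
$k+n-1$ in place of $m+n-1$. The cubes in that proof show that Theorem~\ref{thm:main} is tight for
every $n$. As in \cite{BDF}, the algorithm needs the final tree as input and takes no account of an
objective function, so it does not provide a pivot rule for the network simplex method.
\end{remark}

\end{document}
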